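# Weighted matchings determine the entanglement capacity of quantum walks on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The source-target entanglement of a quantum walk is known to be at most the logarithm of the largest matching in the support of the state. That bound ignores how the walker is distributed over the support. Here we solve the weighted problem: for any prescribed arc probabilities, the largest mean entanglement equals a graph entropy in the sense of Körner. On sparse networks this entropy also fixes the entanglement of every individual state up to an additive constant, whose optimal value at large girth is Page's constant $1/2$. As a consequence we obtain the entanglement of assistance of all states that are diagonal in a product basis. We further prove an asymptotically exact formula for the entanglement plateau of the Grover walk on Erdős–Rényi graphs.

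---

**Introduction.—** On an irregular network, a discrete-time quantum walk (DTQW) has no coin factor that can be split off from the position. Prerana and Wald [1] therefore proposed to measure the entanglement between the two ends of the occupied arc. They proved that this source-target entanglement obeys $S_{\rm st}\le\log s$, where $s$ is the size of the largest matching in the support of the state. They also observed numerically that the Grover walk on random graphs reaches a plateau that drops as edges are added. Related recent work concerns other protocols and bipartitions [2,3].

Since $s$ counts an arc of negligible probability like any other, the bound says little once a walker has spread. The standard alternative bounds the entanglement by the entropy of either marginal [4], which can be far too large in the presence of a hub. This raises the question of how much entanglement a given distribution over the arcs permits, and how much it enforces.

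Here we answer the first part exactly, and the second up to a constant on sparse networks. The first answer contains the theorem of Ref. [1]. It also proves a two-qubit formula that DiVincenzo *et al.* [4] proposed on numerical evidence, and extends it to all dimensions. We then derive the plateau of Ref. [1] analytically for Erdős–Rényi (ER) graphs.

**Quantum walks on graphs.—** Let $G$ be a simple graph with $N$ nodes. Its bipartite double cover $B(G)$ has a source $n^+$ and a target $n^-$ for each node $n$, and an edge $(n^+,m^-)$ for each arc $e=n\to m$ of $G$. Following Ref. [1], a walker state and its entanglement are

$$
|\Psi\rangle=\sum_{n\to m}\Psi_{nm}|n^+\rangle\otimes|m^-\rangle,\qquad S_{\rm st}=-\sum_j\lambda_j^2\log\lambda_j^2 ,
$$

where $\lambda_1\ge\lambda_2\ge\dots$ are the singular values of $\Psi$. Logarithms are natural.

We write $w_e=|\Psi_{nm}|^2$ for the arc probabilities. The marginals $r_n=\sum_m w_{nm}$ and $c_m=\sum_n w_{nm}$ are the *weights* of $n^+$ and $m^-$. The *support* is the subgraph of $B(G)$ with $w_e>0$, and sums involving $w_e$ run over it.

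For a probability distribution $q$ on the nodes of $B(G)$, put $q_e=q(n^+)+q(m^-)$ and define

$$
\mathcal H(w)=\min_q\Big[-\sum_e w_e\log q_e\Big]. \tag{1}
$$

This convex program is Körner's entropy [5,6] of the graph in which two arcs are adjacent when they share neither source nor target.

We use three classical facts about bipartite graphs [7].

- The largest matching has the size of the smallest vertex cover (Kőnig).
- For nonnegative edge weights, the weight of the heaviest matching is the least total of nonnegative node values whose sum over the ends of each edge is at least that edge's weight (Egerváry).
- Nonnegative edge values that sum to at most one at each node are the edge marginals of a random matching (Birkhoff).

**Entanglement capacity of weighted graphs.—** The entropy (1) replaces $\log s$ once the probabilities are taken into account.

*Theorem 1.—For every graph $G$ the following hold.*

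*(i) Every walker state satisfies*

$$
S_{\rm st}\le\mathcal H(w)\le\log s . \tag{2}
$$

*The second inequality is an equality if and only if all node weights are at most $1/s$.*

*(ii) For every $w$ there is an ensemble of states, each supported on a matching, with mean arc probabilities $w$ and mean entanglement $\mathcal H(w)$.*

*(iii) For arbitrary real arc energies $\epsilon_e$, with $M$ ranging over the matchings of $B(G)$,*

$$
\max_\Psi\Big[S_{\rm st}-\sum_e\epsilon_ew_e\Big]=\log\max_M\sum_{e\in M}\exp(-\epsilon_e). \tag{3}
$$

*Proof.—* (i) By continuity it suffices to consider $q>0$. Let $\alpha$ and $\beta$ be diagonal with entries $q(n^+)$ and $q(m^-)$. The operator $K=\alpha\otimes1+1\otimes\beta$ has eigenvalue $q_e$ on the arc $e$.

Write the Schmidt decomposition as $|\Psi\rangle=\sum_j\lambda_j|a_j,b_j\rangle$. Each term of $K$ acts on one factor only, so

$$
\langle a_i,b_i|K|a_j,b_j\rangle=\delta_{ij}K_j,\qquad K_j=\langle a_j|\alpha|a_j\rangle+\langle b_j|\beta|b_j\rangle ,
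$$

and $\sum_jK_j\le1$. Let $P$ project onto the span of the vectors $|a_j,b_j\rangle$. The logarithm is operator concave, so the operator Jensen inequality [8] gives $P(\log K)P\le\log(PKP)$ on this span. With Gibbs' inequality,

$$
\sum_ew_e\log q_e=\langle\Psi|\log K|\Psi\rangle\le\sum_j\lambda_j^2\log K_j\le-S_{\rm st}.
$$

Hence $S_{\rm st}\le\mathcal H(w)$.

The uniform distribution on a smallest vertex cover of the support has $q_e\ge1/s$, so $\mathcal H\le\log s$. If some node has weight $r>1/s$, admixing a fraction $\varepsilon$ of the point mass at that node gives $\mathcal H\le\log s+\varepsilon(1-sr)+O(\varepsilon^2)$, and the inequality is strict. If there is no such node, then $\sum_ew_eq_e\le1/s$ for every $q$, and Jensen's inequality gives $\mathcal H\ge\log s$.

(ii) We use the duality between stars and matchings, as in Ref. [6]. Let $q$ be optimal and set

$$
x_e=w_e/q_e,\qquad x_v=\sum_{e\ni v}x_e . \tag{4}
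$$

Moving $q$ towards the point mass at $v$ changes the objective at rate $1-x_v$, so $x_v\le1$. Since $\sum_vq(v)x_v=\sum_ew_e=1$, we have $x_v=1$ whenever $q(v)>0$.

By Birkhoff's theorem, the $x_e$ are the marginals of a random matching $M$. This matching always covers the nodes with $q(v)>0$, so $\sum_{e\in M}q_e=1$. The states

$$
\sum_{e\in M}\sqrt{q_e}\,\exp(i\phi_e)\,|e\rangle \tag{5}
$$

are therefore normalized. Their mean arc probabilities are $x_eq_e=w_e$, and their mean entanglement is $-\sum_ex_eq_e\log q_e=\mathcal H(w)$.

(iii) Let $\log Z$ be the right-hand side of Eq. (3). Egerváry's theorem supplies a distribution $q$ with $q_e\ge\exp(-\epsilon_e)/Z$, so (i) bounds the left-hand side by $\log Z$. A state on an optimal matching with $w_e=\exp(-\epsilon_e)/Z$ attains this value. $\square$

Setting all energies to zero in Eq. (3) returns the capacity of Ref. [1]. For energies that are a sum of two local terms, the trade-off with entanglement was found in Ref. [9]. As a minimum of linear functions, $\mathcal H$ is concave. By (ii), it is the smallest concave function of $w$ that bounds $S_{\rm st}$.

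As an example, take a wheel graph. Spread a total probability $1/N$ evenly over the rim arcs and the rest evenly over the spoke arcs. Then $\log s=\log N$, and both marginal entropies grow as $\frac12\log N$. Placing $q$ almost entirely on the two copies of the hub gives $S_{\rm st}\le\log2+o(1)$.

The theorem also evaluates the entanglement of assistance $E_a$, which is the largest mean entanglement of a pure-state decomposition [4]. Concavity and (i) bound it from above, and the states (5) with independent uniform phases attain the bound:

$$
E_a\Big(\sum_ew_e|e\rangle\langle e|\Big)=\mathcal H(w). \tag{6}
$$

Every bipartite state that is diagonal in a product basis has this form, with $G$ complete bipartite. For two qubits, each matching lies in $\{00,11\}$ or in $\{01,10\}$. Concavity of the binary entropy $h$ then gives

$$
E_a=(w_{00}+w_{11})\,h\Big(\frac{w_{00}}{w_{00}+w_{11}}\Big)+(w_{01}+w_{10})\,h\Big(\frac{w_{01}}{w_{01}+w_{10}}\Big).
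$$

Reference [4] obtained this expression as a lower bound from the same type of ensemble, and found numerically that it appeared exact.

We next ask how far a single state can fall below $\mathcal H(w)$. Some condition on the network is needed: equal amplitudes on all arcs from one side of $K_{\kappa,\kappa}$ to the other give $S_{\rm st}=0$ and $\mathcal H=\log\kappa$.

*Theorem 2.—For every walker state, whatever its phases, $\mathcal H(w)-S_{\rm st}$ is at most*

*(a) $1/2$ if the support is a forest, and $1/2+O(g^{-1}\log g)$ if it has girth $g\to\infty$, with an absolute implied constant;*

*(b) $\log(1+\kappa)$ if any two distinct nodes of $G$ have at most $\kappa$ common neighbors;*

*(c) $1+\log(8D)$ if the nodes of $G$ can be ordered so that each has at most $D$ earlier neighbors.*

*The large-girth constant $1/2$ in (a) cannot be lowered.*

*Proof.—* Part (a) and its sharpness are proved in the Supplemental Material. Below, $\|\cdot\|$ is the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ is the operator norm.

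(b) With $\rho=\Psi\Psi^\dagger$,

$$
S_{\rm st}=\int_0^\infty\Big[\operatorname{tr}\frac{\rho}{z+\rho}-\frac1{z+1}\Big]dz . \tag{7}
$$

Completing the square shows that, for any matrix $Y$,

$$
\operatorname{tr}\frac{\rho}{z+\rho}\ge2\operatorname{Re}\operatorname{tr}Y^\dagger\Psi-z\|Y\|^2-\|\Psi^\dagger Y\|^2 .
$$

Choose $Y_{nm}=y_{nm}\Psi_{nm}$ with $y_{nm}=1/(z+\kappa r_n+c_m)$. An off-diagonal entry of $\Psi^\dagger Y$ is a sum of at most $\kappa$ terms. The Cauchy–Schwarz inequality therefore gives, for $m'\neq m$,

$$
|(\Psi^\dagger Y)_{mm}|^2\le c_m\sum_nw_{nm}y_{nm}^2,\qquad
|(\Psi^\dagger Y)_{m'm}|^2\le\kappa\sum_nw_{nm'}w_{nm}y_{nm}^2 .
$$

Summing yields $\operatorname{tr}[\rho/(z+\rho)]\ge\sum w_{nm}y_{nm}$. By Eq. (7), $S_{\rm st}\ge-\sum w_{nm}\log(\kappa r_n+c_m)$. The claim follows on inserting $q(n^+)=\kappa r_n/(1+\kappa)$ and $q(m^-)=c_m/(1+\kappa)$ in Eq. (1).

(c) Delete all rows and columns of weight above $z/(4D)$. What remains is the sum of a matrix with at most $D$ nonzero entries per row and one with at most $D$ per column. By Cauchy–Schwarz, each has operator norm at most $\sqrt z/2$. Deletion does not increase singular values, so

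$$
\sum_j\min(\lambda_j^2,z)\ge\sum_{4D(r_n+c_m)\le z}w_{nm}.
$$

Integrating against $dz/z$ over $(0,8D]$ gives $1+S_{\rm st}\ge-\sum w_{nm}\log[4D(r_n+c_m)]$. Now take $q(n^+)=r_n/2$ and $q(m^-)=c_m/2$. $\square$

The example $K_{\kappa,\kappa}$ shows that (b) and (c) are optimal up to an additive constant. Part (c) covers Barabási–Albert networks, with $D$ the attachment parameter. On these networks the arc probabilities determine the entanglement up to a constant, for any coin, at any time and however large the hubs are. By (b), the uncertainty is at most one ebit on any graph without four-cycles, even if the graph is rich in triangles.

**Entanglement generation.—** We now turn to the dynamics simulated in Ref. [1]. The walker starts on one arc and evolves with the Grover coin and the flip-flop shift.

*Theorem 3.—Fix $0<\delta<1$, let $N^{\delta-1}\le p\le1-\delta$, and put $d=pN$. Let $G$ be an ER graph with edge probability $p$, conditioned to contain the edge $ab$, and start the walk in $|a\to b\rangle$. Define*

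$$
S_*=\frac2d\big[\log d+(1-p)\log N\big]. \tag{8}
$$

*For every $\eta>0$ there is a $\tau_0$ such that, for each fixed $\tau_1>\tau_0$, with probability tending to one as $N\to\infty$,*

$$
S_{\rm st}(t)\le(1+\eta)S_*\quad\text{for all }t\ge0,
$$

$$
S_{\rm st}(t)\ge(1-\eta)S_*\quad\text{for all }\tau_0\sqrt d\le t\le\tau_1\sqrt d .
$$

*In particular, $\sup_tS_{\rm st}(t)/S_*\to1$ in probability.*

The proof is in the Supplemental Material. Most of the state stays on the initial edge, which is the oscillatory localization of Ambainis *et al.* [10]. The mobile part has probability $2/d$ to leading order. A fraction $p$ of it has Schmidt rank at most two, while the rest spreads over $N^{1-o(1)}$ Schmidt vectors.

For fixed $p$, the regime of Ref. [1], the plateau is

$$
S_*\sim\frac{2(2-p)}{p}\,\frac{\log N}{N}.
$$

It decreases with $p$, as observed there, and it vanishes for large networks. Reference [1] interprets the decrease through clustering, whereas Eq. (8) shows that the scale is set by the degree. At $p=N^{-1/2}$, for instance, the clustering coefficient tends to zero and so does $S_*\sim3N^{-1/2}\log N$.

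**Conclusion.—** We have replaced the matching bound on source-target entanglement by a graph entropy, which is the exact ensemble capacity at prescribed arc probabilities. On sparse networks the same quantity bounds the entanglement of every pure state from below, up to a constant. Entanglement can therefore be estimated there without measuring any phase.

For ER graphs of polynomially growing degree, we have also determined to leading order how much entanglement the Grover walk generates. Our lower bound on the plateau covers times of order $\sqrt d$. Later times, and the plateau on Barabási–Albert networks, remain open.

**References**

[1] P. Prerana and S. Wald, *Entanglement capacity of complex networks from quantum walks*, arXiv:2605.00772.

[2] S. Dutta, arXiv:2604.02169.

[3] S. Kubota, H. Matsubara, and E. Segawa, arXiv:2607.09066.

[4] D. P. DiVincenzo, C. A. Fuchs, H. Mabuchi, J. A. Smolin, A. Thapliyal, and A. Uhlmann, *Entanglement of assistance*, arXiv:quant-ph/9803033.

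[5] J. Körner, in *Trans. 6th Prague Conference on Information Theory* (1973), p. 411.

[6] I. Csiszár, J. Körner, L. Lovász, K. Marton, and G. Simonyi, Combinatorica **10**, 27 (1990).

[7] A. Schrijver, *Combinatorial Optimization* (Springer, 2003), Chaps. 16–18.

[8] C. Davis, Proc. Amer. Math. Soc. **8**, 42 (1957).

[9] N. Piccione, B. Militello, A. Napoli, and B. Bellomo, arXiv:1904.02778.

[10] A. Ambainis, K. Prūsis, J. Vihrovs, and T. G. Wong, arXiv:1606.02136.

[11] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[12] L. Gurvits, arXiv:1106.2844; M. Lelarge, arXiv:1507.04739.

[13] P. Csikvári, Israel J. Math. **215**, 99 (2016).

[14] B. D. McKay, Linear Algebra Appl. **40**, 203 (1981).

[15] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

[16] V. H. Vu, Combinatorica **27**, 721 (2007).

[17] M. Szegedy, in *Proc. 45th IEEE FOCS* (2004), p. 32.

[18] S. Sodin, J. Math. Phys. **48**, 123503 (2007); L. Erdős and A. Knowles, Commun. Math. Phys. **303**, 509 (2011).

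---

# SUPPLEMENTAL MATERIAL

## Entanglement on graphs of large girth

In this section we prove Theorem 2(a) by comparing the Schmidt spectrum with the zeros of the weighted matching polynomial of the support,

$$
\Xi(z)=\sum_M\prod_{e\in M}\frac{w_e}{z}=\prod_j\Big(1+\frac{\mu_j}{z}\Big).
$$

Clearly $\sum_j\mu_j=1$. Heilmann and Lieb [11] showed that the $\mu_j$ are real, nonnegative and at most four times the largest node weight. They also showed that the values $\mu_j'$ obtained after deleting one node interlace: $\mu_1\ge\mu_1'\ge\mu_2\ge\dots$.

We put $S_\mu=-\sum_j\mu_j\log\mu_j$. We first show $S_\mu\ge\mathcal H-1/2$ and then compare $S_{\rm st}$ with $S_\mu$.

*A lower bound on $\Xi$.—* Let $y_e>0$ on the support, with $y_v=\sum_{e\ni v}y_e<1$ at every node. We claim that

$$
\log\Xi(z)\ge\sum_e\Big[y_e\log\frac{w_e}{zy_e}-y_e\Big]-\sum_v(1-y_v)\log(1-y_v). \tag{S1}
$$

This is a weak form of the Bethe lower bound [12]. We include a proof, based on a correlation inequality also used in Ref. [13].

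Let $\Xi_h$ be the partition function with the weight of each $e=uv$ multiplied by $\exp(h_u+h_v)$, and define

$$
V(\theta)=\inf_h\Big[\log\Xi_h-\theta\sum_vy_vh_v\Big],\qquad0\le\theta\le1 .
$$

Then $V(0)=0$ and $V(1)\le\log\Xi(z)$. For $\theta>0$, the point $\theta y$ is interior to the matching polytope, so the infimum is attained. At a minimizer, the Gibbs matching covers $v$ with probability $\theta y_v$. Its edge marginals $\pi_e$ thus satisfy $\sum_e\pi_e=\theta\sum_ey_e$. Being a finite-valued infimum of affine functions, $V$ is concave and continuous on $[0,1]$, with $V'=-\sum_{e=uv}y_e(h_u+h_v)$ almost everywhere.

For $u$ and $v$ on opposite sides, the events that they are uncovered are positively correlated. To see this, take matchings $M_1$ missing $u$ and $M_2$ missing $v$. The alternating path from $u$ enters the opposite side only through edges of $M_2$, so it avoids $v$. Exchanging $M_1$ and $M_2$ along this path is a weight-preserving injection into the pairs whose second member misses both nodes. Consequently

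$$
\pi_e\ge\frac{w_e}{z}\exp(h_u+h_v)(1-\theta y_u)(1-\theta y_v).
$$

Gibbs' inequality gives $\sum_ey_e\log\pi_e\le\sum_ey_e\log(\theta y_e)$, and hence

$$
V'(\theta)\ge\sum_ey_e\log\frac{w_e}{z\theta y_e}+\sum_vy_v\log(1-\theta y_v).
$$

Integration over $[0,1]$ proves Eq. (S1).

*Entropy of the matching zeros.—* Take the optimal $q$ and the $x$ of Eq. (4). Define $\omega_e\in(0,1)$ by $z=q_e(1-\omega_e)^2/\omega_e$, and insert $y_e=x_e\omega_e$ in Eq. (S1). The function $-(1-y)\log(1-y)$ is concave and vanishes at zero, and $x_v\le1$. Its value at $y_v$ is therefore at least $-\sum_{e\ni v}x_e(1-\omega_e)\log(1-\omega_e)$. We obtain

$$
\log\Xi(z)\ge\sum_ex_e\big[-2\log(1-\omega_e)-\omega_e\big].
$$

Integrate over $0<z<T$ and let $T\to\infty$. The left-hand side gives $\log T+1+S_\mu+o(1)$. After an integration by parts, the bracket gives

$$
q_e+q_e\int_{\omega_e(T)}^1\frac{1-\omega^2}{\omega}\,d\omega+o(1)=q_e\Big[\log\frac T{q_e}+\frac12\Big]+o(1).
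$$

Since $x_eq_e=w_e$, we conclude that for every support

$$
S_\mu\ge\mathcal H(w)-\tfrac12 . \tag{S2}
$$

*Comparison with the Schmidt spectrum.—* By the Cauchy–Binet formula, the $i$th elementary symmetric function of the $\lambda_j^2$ is the sum of the squared moduli of the $i\times i$ minors of $\Psi$. For $i<g/2$, each minor has at most one nonzero term, because two terms would produce a cycle of length at most $2i$. The $\lambda_j^2$ and the $\mu_j$ therefore have the same symmetric functions, and the same power sums, in all degrees below $g/2$. For a forest the two spectra coincide, and Eq. (S2) proves the claim.

For large finite $g$, set $k=\lfloor g/4\rfloor-2$ and $L=k/\log k-1$. Define

$$
f(x)=\frac{x}{1+x},\qquad\tilde f(x)=f(x)\Big[1-x^2\Big(\frac{L-x}{L+1}\Big)^{2k}\Big].
$$

The bracket vanishes at $x=-1$, so $\tilde f$ is a polynomial of degree $2k+2<g/2$ with $\tilde f(0)=0$. It satisfies $\tilde f\le f$ on $[0,\infty)$ and $\tilde f\ge f-x^2/k^2$ on $[0,L]$.

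Given $z$, delete the $n(z)$ nodes of weight above $Lz/4$. Denote the resulting singular values and matching zeros by $\hat\lambda_j$ and $\hat\mu_j$. Then $\hat\lambda_j\le\lambda_j$ and $\hat\mu_j\le Lz$, so

$$
\sum_jf\Big(\frac{\lambda_j^2}z\Big)\ge\sum_j\tilde f\Big(\frac{\hat\lambda_j^2}z\Big)=\sum_j\tilde f\Big(\frac{\hat\mu_j}z\Big)\ge\sum_jf\Big(\frac{\mu_j}z\Big)-n(z)-\frac{\sum_j\hat\mu_j^2}{k^2z^2}.
$$

The last step uses interlacing and $f\le1$.

The node weights sum to two, so $\int_0^\infty n(z)\,dz=8/L$. The first two symmetric functions give $\sum_j\hat\mu_j^2\le\sum w_{nm}(r_n+c_m)$, summed over the surviving arcs. An arc survives only if $z\ge2(r_n+c_m)/L$, so the last term integrates to at most $L/(2k^2)$. Applying Eq. (7) to both spectra yields

$$
S_{\rm st}\ge S_\mu-\frac8L-\frac L{2k^2}=S_\mu-O\Big(\frac{\log g}g\Big).
$$

Together with Eq. (S2), this proves Theorem 2(a).

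*Sharpness.—* Take a $d$-regular graph with adjacency matrix $A$, and let $\Psi=A/\sqrt{Nd}$. Theorem 1(i) gives $\mathcal H=\log N$. Thus $\mathcal H-S_{\rm st}$ is the mean of $x^2\log x^2$ over the eigenvalues $x$ of $A/\sqrt d$. As the girth grows, their distribution tends to the rescaled Kesten–McKay law [14]. As $d\to\infty$, that law tends to the semicircle law on $[-2,2]$, for which the mean is $1/2$. This is the deficit found by Page for random states [15]. $\square$

## The Grover walk on Erdős–Rényi graphs

In this section we prove Theorem 3. Asymptotic estimates hold with probability tending to one, and constants may depend on $\delta$.

Let $A$ be the adjacency matrix, $k_n$ the degrees, $\Delta=\operatorname{diag}(k_n)$ and $\tilde A=A-p\mathbf 1\mathbf 1^T$. Chernoff's bound gives $k_n=d(1+O(\gamma))$ for all $n$, where $\gamma=\sqrt{\log N/d}$. We also use the standard estimate $\|\tilde A\|_{\rm op}=O(\sqrt d)$, valid for $d\ge N^\delta$ [16]. Conditioning amounts to inserting the edge $ab$ into an unconditioned graph, and affects neither estimate. We write $\mathbf e_n$ for the standard basis vectors.

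*The trapped component.—* For real vectors $u,v$, let $[u,v]$ be the matrix with entries $u_n+v_m$. Let $\mathcal K$ be the space of entrywise products $A\circ[u,v]$. Let $\Pi_+$ and $\Pi_-$ project onto its subspaces with $v=0$ and $u=0$, respectively.

The coin is $2\Pi_+-1$ and the shift is transposition. Signs and transpositions do not affect $S_{\rm st}$. We may therefore evolve $E=\mathbf e_a\mathbf e_b^T$ by applying $1-2\Pi_+$ and $1-2\Pi_-$ alternately [17]. Both reflections fix $\mathcal K^\perp$ pointwise. As in Ref. [10], this gives

$$
\Psi(t)=E-X(0)+X(t),
$$

where $X(0)$ is the projection of $E$ onto $\mathcal K$, and $X(t)\in\mathcal K$ has constant norm.

For any $X=A\circ[u,v]$, we can shift $u$ and $v$ by opposite constants so that $\sum_n u_n=\sum_n v_n$. Then $p\|[u,v]\|^2\ge d(\|u\|^2+\|v\|^2)$, while

$$
\|X\|^2-p\|[u,v]\|^2=\sum_n(k_n-d)(u_n^2+v_n^2)+2u^T\tilde Av=o(d)(\|u\|^2+\|v\|^2).
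$$

Hence $p\|[u,v]\|^2=(1+o(1))\|X\|^2$, and $\|u\|,\|v\|=O(\|X\|/\sqrt d)$. Using $\tilde A_{nm}^2=(1-2p)A_{nm}+p^2$, we obtain, uniformly on $\mathcal K$,

$$
\|\tilde A\circ[u,v]\|^2=(1-p+o(1))\|X\|^2. \tag{S3}
$$

Let $X_*=A\circ[\mathbf e_a/k_a,\mathbf e_b/k_b]$. For every $X\in\mathcal K$,

$$
\langle E-X_*,X\rangle=-(Av)_a/k_a-(Au)_b/k_b=O(\|X\|/d).
$$

Thus $\|X(0)-X_*\|=O(1/d)$, and $\|X(t)\|^2=(2+o(1))/d$ at all times.

Moreover, $E-X_*$ lies within $O(1/d)$ of the rank-one matrix $F=(\mathbf e_a-A\mathbf e_b/k_b)(\mathbf e_b-A\mathbf e_a/k_a)^T$. Uniformly in $t$, we therefore have

$$
\Psi(t)=F+X(t)+O(1/d),\qquad X(t)=p[u,v]+Z, \tag{S4}
$$

with $Z=\tilde A\circ[u,v]$. Here $p[u,v]$ has rank at most two, and Eq. (S3) gives $\|Z\|^2=(2+o(1))(1-p)/d$.

*Upper bound.—* Let $T_j=\sum_{i>j}\lambda_i^2$, which is the squared distance from $\Psi(t)$ to the matrices of rank at most $j$. Equation (S4) gives $T_1\le(2+o(1))/d$ and $T_3\le(2+o(1))(1-p)/d$. Grouping the Schmidt weights, we find for all $t$

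$$
S_{\rm st}\le h(T_1)+T_1\log3+T_3\log N\le(1+o(1))S_* .
$$

*The mobile component.—* Write $u=(d\Delta)^{-1/2}\xi$, $v=(d\Delta)^{-1/2}\zeta$ and $\chi=\xi+i\zeta$, so that $\|X\|^2\le2\|\chi\|^2/d$. With $P=\Delta^{-1/2}A\Delta^{-1/2}$, the two reflections act as

$$
\xi\mapsto-\xi-2P\zeta,\qquad\zeta\mapsto-\zeta-2P\xi .
$$

Let $Q$ and $Q'$ project onto the orthogonal complements of $\mathbf 1$ and $\Delta^{1/2}\mathbf 1$, respectively. The projector $Q'$ commutes with $P$. We start from $\chi(0)=Q'(\mathbf e_a+i\mathbf e_b)$, which represents $X(0)$ up to $o(d^{-1/2})$. By unitarity, Eq. (S4) then holds at all times with error $o(d^{-1/2})$.

Let $W$ have zero diagonal and off-diagonal entries $(A_{nm}-p)/\sqrt{d(1-p)}$, taken from the unconditioned graph. These entries are independent up to symmetry and centered, with variance $1/N$ and modulus $O(d^{-1/2})$. Also $\|W\|_{\rm op}\le C$ for a constant $C$. From $\|Q-Q'\|_{\rm op}=O(\gamma)$ and $p\|Q'\Delta^{-1/2}\mathbf 1\|^2=O(\gamma^2)$, we get in operator norm

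$$
PQ'=\sqrt{(1-p)/d}\;QWQ+o(d^{-1/2}).
$$

On the range of $Q'$, two steps map $\chi$ to $-\exp(-2iP)\chi+O(\|\chi\|/d)$. Put $\tau=t\sqrt{(1-p)/d}$. Uniformly for even $t\le\tau_1\sqrt d$, it follows that $\chi(t)=\pm\exp(-i\tau QWQ)\chi(0)+o(1)$.

By permutation symmetry, the mean of $|\mathbf 1^TW^j\mathbf e_a|^2$ on the event $\|W\|_{\rm op}\le C$ is at most $C^{2j}$. Hence $(1-Q)W^j\mathbf e_a=o(1)$ for each fixed $j$, and likewise for $b$. Expanding the exponential, we may drop $Q$:

$$
\chi(t)=\pm\exp(-i\tau W)(\mathbf e_a+i\mathbf e_b)+o(1). \tag{S5}
$$

The following odd step only reverses the sign of $\xi$, up to $o(1)$.

*Spreading.—* We use the relation between Chebyshev polynomials and path sums [18]. Define $(\Gamma_k)_n$ as the sum, over self-avoiding paths $\pi$ of length $k$ from $a$ to $n$ in the complete graph, of the product $W(\pi)$ of the entries along $\pi$. Then $\Gamma_0=\mathbf e_a$ and $\Gamma_1=W\Gamma_0$. For fixed $k\ge1$ we claim

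$$
W\Gamma_k=\Gamma_{k+1}+\Gamma_{k-1}+o(1). \tag{S6}
$$

The added step does one of three things.

1. It reaches a new node. These terms give $\Gamma_{k+1}$.
2. It closes a cycle. There are at most $kN^k$ such walks. Each has $k+1$ distinct edges, and at most two share an edge set. Their sum has mean squared norm $O(1/N)$.
3. It backtracks. At node $n$, these terms give $(\Gamma_{k-1})_n+\sum_\pi W(\pi)\sigma_\pi$, where $\pi$ has length $k-1$ and $\sigma_\pi=\sum_{m\notin\pi}W_{nm}^2-1$.

In the third case, $\sigma_\pi$ is independent of $W(\pi)$ and has second moment $O(1/d)$. Terms from distinct paths are orthogonal, because their symmetric difference contains a cycle and hence an edge not incident to $n$. This error thus has mean squared norm $O(1/d)$, which proves Eq. (S6). Consequently $U_k(W/2)\mathbf e_a=\Gamma_k+o(1)$, where $U_k$ is the Chebyshev polynomial of the second kind.

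Next consider the mean of $\sum_n(\Gamma_k)_n^4$. Four paths contribute only if each edge of their union is used at least twice. Unions with $\nu$ nodes and $\ell\le2k$ edges contribute $O(N^{\nu-1-\ell}d^{\ell-2k})$ in total. If the union is a tree, the four paths coincide and this is $O(d^{-k})$. Otherwise $\nu\le\ell$, and it is $O(1/N)$.

For fixed $k\ge1/\delta$, the mean is therefore $O(1/N)$. Fix a small $\varepsilon>0$. By the Markov and Cauchy–Schwarz inequalities, the restriction of $\Gamma_k$ to a set of at most $N^{1-\varepsilon}$ coordinates has norm $o(1)$, uniformly in the set.

Now insert in Eq. (S5) the Bessel expansion

$$
\exp(-i\tau x)=\sum_{k\ge0}(-i)^k(k+1)\frac{J_{k+1}(2\tau)}{\tau}\,U_k(x/2),
$$

which converges uniformly for bounded $x$ and $\tau$. Since $|J_{k+1}|\le1$, the terms with $k<1/\delta$ have total norm $O(1/\tau)$. The same argument applies to $\mathbf e_b$. For $\tau_0$ large enough in terms of $\varepsilon$ and $\delta$, and all $\tau_0\sqrt d\le t\le\tau_1\sqrt d$, we obtain

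$$
\sum_{n\in I}|\chi_n(t)|^2\le\varepsilon^2\qquad\text{whenever }|I|\le N^{1-\varepsilon}. \tag{S7}
$$

*Lower bound.—* A best rank-one approximation $R$ of $\Psi(t)$ lies within $O(d^{-1/2})$ of $E$. Since $R_{nm}=R_{nb}R_{am}/R_{ab}$, its block outside row $a$ and column $b$ has norm $O(1/d)$. The same holds for $F$. By Eq. (S7), row $a$ and column $b$ of $X(t)$ have norm $O(\varepsilon/\sqrt d)$. Restricting Eq. (S4) to the outer block gives

$$
T_1\ge(2-O(\varepsilon))/d .
$$

Split $\chi$ into its $\lfloor N^{1-\varepsilon}\rfloor$ entries of largest modulus and the rest, and write $Z=Z'+Z''$ accordingly. Equations (S3) and (S7) give $\|Z'\|=O(\varepsilon/\sqrt d)$. The remaining entries of $\chi$ are $O(N^{-(1-\varepsilon)/2})$. Since $Z''=\operatorname{diag}(u'')\tilde A+\tilde A\operatorname{diag}(v'')$, we have $\|Z''\|_{\rm op}^2=O(N^{\varepsilon-1}/d)$.

With $j=\lfloor N^{1-2\varepsilon}\rfloor$, the squares of the $j+3$ largest singular values of $Z$ thus sum to $O(\varepsilon^2/d)$. As $F+p[u,v]$ has rank at most three, Eq. (S4) yields

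$$
T_j\ge\big(2(1-p)-O(\varepsilon)\big)/d .
$$

Finally, $\lambda_i^2\le T_1/(i-1)$ for $i\ge2$, so

$$
S_{\rm st}\ge T_1\log\frac1{T_1}+T_j\log j\ge(1-O(\varepsilon))S_* .
$$

Choosing $\varepsilon$ small in terms of $\eta$ and $\delta$ completes the proof. $\square$
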